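\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Fano models of torsors under algebraic tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every torsor under an algebraic torus, over any field,
is stably birational to a smooth toric Fano variety.
We also construct stable Fano models for torus torsors over a Fano
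variety whose geometric Picard group is a permutation lattice.
This covers torsors under quasi-split reductive groups and, in
characteristic zero, horospherical homogeneous spaces.
As applications, we realize all flasque classes by Picard lattices of
Fano varieties, and we give an explicit model for the biquadratic norm
equation.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field with separable closure $k_s$, and write $X_s$ for
the base change of a $k$-variety $X$ to $k_s$.
By a \emph{Fano variety} we mean a smooth, projective, geometrically
integral $k$-variety with ample anticanonical class.
Two varieties are \emph{stably birational} if they become birational
after multiplication with suitable affine spaces.
It is natural to ask which function fields have a Fano model.
Krylov~\cite{Kr} showed that a rationally connected complex variety
need not be birational to a Fano variety, even if log terminal
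singularities are admitted.
To our knowledge, the stable version is open:
is every rationally connected variety stably birational to a Fano variety?

We do not answer this question in general.
We answer it for torsors under tori and for some related classes.
Torsors under tori are geometrically rational, so the issue is the
ground field, over which they are often not stably rational.

A \emph{toric variety} over $k$ is a normal variety with an action of a
$k$-torus $T$ that contains a $T$-torsor as a dense invariant open
subset. Every $T$-torsor lies in a smooth projective toric variety,
see~\cite{CHS}, but the construction gives no control over the
anticanonical class.
The first theorem supplies this control, at the price of raising the
dimension.

\begin{theorem}\label{thm:toric}
Let $X$ be a smooth projective toric variety over $k$, and let
$w \in \Pic(X_s)$ be a Galois invariant ample class.
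Then there is a toric Fano variety $F$ over $k$ with the following
properties.
\begin{enumerate}
\item
A dense open subset of $F$ is a vector bundle over $X$.
\item
Restriction to the zero section is an isomorphism
$\Pic(F_s) \to \Pic(X_s)$. It identifies the ample cones and sends
$-K_F$ to a positive multiple of $w$.
\end{enumerate}
In particular, every torsor under a $k$-torus is stably birational to
a toric Fano variety.
\end{theorem}

Toric Fano varieties were studied as models of non-split tori by
Voskresenski\u{\i} and Klyachko~\cite{VK}, who proved rationality for a
special class of them.
Theorem~\ref{thm:toric} shows that the Fano condition by itself puts no
restriction on the stable birational class of a torus.

Now we allow a base of positive dimension.
A \emph{permutation lattice} is a finitely generated free abelian group
with a Galois action that permutes a basis.

\begin{theorem}\label{thm:torsor}
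Let $Y$ be a smooth, projective, geometrically integral $k$-variety such
that $\Pic(Y_s)$ is a permutation lattice, and let $Z \to Y$ be a torsor
under a $k$-torus.
Then there are a Fano variety $F$ over $k$, with $F_s$ toric, and an
integer $d \ge 0$ such that $Z \times \Aff^d$ is birational to
$Y \times F$.
In particular, if $Y$ is Fano, then $Z$ is stably birational to a Fano
variety.
\end{theorem}

If $Y$ has a rational point, this can be deduced from
Theorem~\ref{thm:toric} and the theory of torsors of
Colliot-Th\'el\`ene and Sansuc~\cite{CS2}.
For the next theorem, we need bases without rational points.

\begin{theorem}\label{thm:groups}
The following varieties are stably birational to Fano varieties.
\begin{enumerate}
\item
Torsors under quasi-split connected reductive $k$-groups.
\item
In characteristic zero, homogeneous spaces of connected reductive
$k$-groups whose geometric stabilizers contain a maximal unipotent
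subgroup.
\end{enumerate}
\end{theorem}

The proofs use Cox's presentation~\cite{Co} of a toric variety as a
quotient. We replace each Cox coordinate with a vector space.
This keeps the ample cone and moves the anticanonical class.
The operation itself is known for split toric varieties: it is the
canonical extension of Ewald~\cite{Ew} and the $J$-construction of Bahri,
Bendersky, Cohen and Gitler~\cite{BBCG}, and Efimov~\cite{Ef} used
repeated weights to obtain toric Fano varieties.
For the role of Cox rings in describing twisted forms, see
Duncan~\cite{Du}.
Our task is to make the operation compatible with a given torsor.
For Theorem~\ref{thm:torsor}, this is achieved by taking spaces of
sections of line bundles on $Y$ as the vector spaces.

Section~\ref{sec:cox} contains the construction and the descent argument,
and the theorems are proved in Section~\ref{sec:proofs}.
In Section~\ref{sec:appl}, we show that the forms of a single toric Fano
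variety suffice for all torus torsors of a given dimension,
see Corollary~\ref{cor:single}.
We then treat flasque lattices and Noether's problem for abelian groups,
and work out an example of dimension~$27$.

\section{Cox coordinates and Galois descent}\label{sec:cox}

Fix a $k$-torus $T$ and a finite Galois extension $L/k$ splitting $T$.
Set $\Gamma := \Gal(L/k)$, and let $M$ and $N$ be the lattices of
characters and cocharacters of $T_L$.
Let $\Sigma$ be a smooth projective $\Gamma$-invariant fan in $N$.
Such a fan exists for every action of a finite group on a
lattice~\cite{CHS}.
We write $X_\Sigma$ for the associated split toric variety over $L$.

Let $I$ be the $\Gamma$-set of rays of $\Sigma$, with primitive
generators $v_i \in N$.
For a cone $\sigma$, the notation $i \in \sigma$ means that $i$ is a ray
of $\sigma$.
With $K := \Pic(X_\Sigma)$, we have an exact sequence of
$\Gamma$-lattices
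\begin{equation}\label{eq:seq}
0 \longrightarrow M \longrightarrow \ZZ^I \longrightarrow K
\longrightarrow 0,
\qquad
u \mapsto \sum_{i \in I} \langle u, v_i \rangle e_i,
\qquad
e_i \mapsto w_i,
\end{equation}
where $w_i$ is the class of the invariant prime divisor $D_i$.
Dually, there is an exact sequence of split $L$-tori
\[
1 \longrightarrow S \longrightarrow P \longrightarrow T_L
\longrightarrow 1,
\qquad P := \Gm^I .
\]
The group $\Gamma$ acts semilinearly on $P \subseteq \Aff^I_L$,
permuting the coordinates. This action preserves $S$ and induces the
Galois action on $T_L$.

Consider a direct sum $V = \bigoplus_{i \in I} V_i$ of $L$-vector spaces
of finite dimensions $m_i \ge 1$, viewed as an affine space.
Let $S$ act on $V_i$ by the character $w_i$, and set
\[
\widehat{V} \ := \ \bigcup_{\sigma \in \Sigma}
\{ z \in V;\ z_i \ne 0 \text{ for all } i \notin \sigma \}.
\]
If all $m_i$ equal one, then $\widehat{V}/S \cong X_\Sigma$
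by~\cite{Co}.

\begin{proposition}\label{prop:repeat}
The set $\widehat{V}$ is an $S$-torsor over a smooth projective toric
variety $F(V)$ of dimension $\sum m_i - \rk K$.
There is a canonical isomorphism $\Pic(F(V)) \cong K$. Under it,
$F(V)$ and $X_\Sigma$ have the same ample classes, and
\[
-K_{F(V)} \ = \ \sum_{i \in I} m_i w_i .
\]
\end{proposition}

\begin{proof}
Let $\theta = \sum a_i w_i$ be ample on $X_\Sigma$. Then the polytope
\[
\Delta \ := \ \{ u \in M_\QQ;\ \langle u, v_i \rangle \ge -a_i
\text{ for all } i \in I \}
\]
has normal fan $\Sigma$.
By~\eqref{eq:seq}, the presentations $\theta = \sum b_i w_i$ with
rational $b_i \ge 0$ correspond to the points $u \in \Delta$ via
$b_i = a_i + \langle u, v_i \rangle$.
Thus, for $J \subseteq I$, we have $\theta \in \cone(w_i;\, i \in J)$ if
and only if the facets of $\Delta$ indexed by $I \setminus J$ have a
common point. This happens if and only if the rays in $I \setminus J$
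belong to a common cone of $\Sigma$.

A point $z \in V$ is semistable for the character $\theta$ if and only
if $\theta \in \cone(w_i;\, z_i \ne 0)$.
So the semistable locus is $\widehat{V}$, for every ample $\theta$.
Since $\Sigma$ is complete, a relation $\sum b_i w_i = 0$ with all
$b_i \ge 0$ is trivial, and hence $\mathcal{O}(V)^S = L$.
It follows that the GIT quotient $F(V)$ of $\widehat{V}$ is projective
and does not depend on $\theta$.

Choose coordinates $z_{ia}$, where $1 \le a \le m_i$, on each $V_i$.
For a maximal cone $\sigma$, the $w_i$ with $i \notin \sigma$ form a
basis of $K$, because $\Sigma$ is smooth.
Thus, for any choice of indices $a(i)$, the open set on which all
$z_{i,a(i)}$ with $i \notin \sigma$ are nonzero is equivariantly
isomorphic to the product of $S$ with an affine space.
These sets cover $\widehat{V}$.
Consequently, $\widehat{V} \to F(V)$ is an $S$-torsor and $F(V)$ is
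smooth. It is toric under the quotient of the diagonal torus of $V$
by~$S$.

Every $z \in V$ with at most one vanishing component $z_i$ lies in
$\widehat{V}$. So $V \setminus \widehat{V}$ has codimension at least two,
and descent of linearized line bundles gives $\Pic(F(V)) \cong K$.
The invariant prime divisors of $F(V)$ are given by $z_{ia} = 0$ and have
class $w_i$. Their sum is anticanonical, which proves the formula.

Every $\theta$ as above is ample on $F(V)$, since a multiple of it is the
GIT polarization.
Conversely, the choice of a line in each $V_i$ defines a closed embedding
$X_\Sigma \to F(V)$ that induces the identity on $K$.
Hence ample classes of $F(V)$ are ample on $X_\Sigma$.
\end{proof}

\begin{lemma}\label{lem:mult}
For every $\Gamma$-invariant ample class $w \in K$, there are integers
$m_i \ge 1$, constant on the $\Gamma$-orbits of $I$, such that
$\sum m_i w_i$ is a positive multiple of $w$.
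\end{lemma}

\begin{proof}
A rational interior point of the polytope of $w$ gives a presentation
$w = \sum b_i w_i$ with all $b_i > 0$.
Average it over $\Gamma$ and clear denominators.
\end{proof}

Invariant ample classes exist: take the sum of the conjugates of any
ample class.
The following extension property reflects the well known fact that $K$ is
a flasque lattice, compare~\cite{CS1}. We include a direct proof.

\begin{lemma}\label{lem:extend}
Let $\Lambda$ be a permutation $\Gamma$-lattice.
Every equivariant homomorphism $\lambda \colon M \to \Lambda$ extends to
an equivariant homomorphism $\lambda' \colon \ZZ^I \to \Lambda$.
\end{lemma}

\begin{proof}
Let $(f_j)$ be a basis of $\Lambda$ permuted by $\Gamma$, and write
$\lambda(u) = \sum_j \langle u, n_j \rangle f_j$ with $n_j \in N$.
Equivariance means $\gamma n_j = n_{\gamma j}$.
Since $\Sigma$ is smooth and complete, there is a unique presentation
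$n_j = \sum_i c_{ij} v_i$ with integers $c_{ij}$ that vanish unless $i$
is a ray of the smallest cone containing $n_j$.
Uniqueness implies $c_{\gamma i, \gamma j} = c_{ij}$.
Thus $\lambda'(e_i) := \sum_j c_{ij} f_j$ defines an equivariant map,
and it restricts to $\lambda$ by~\eqref{eq:seq}.
\end{proof}

Let $Y$ be a smooth, projective, geometrically integral $k$-variety.
A torsor over $Y_L$ under a split torus is determined up to isomorphism
by its \emph{type}, which is the homomorphism sending a character to the
class of the associated line bundle.
For a $T$-torsor $Z \to Y$, the type $\lambda \colon M \to \Pic(Y_L)$ of
$Z_L$ is $\Gamma$-equivariant.

\begin{proposition}\label{prop:lift}
Suppose that $\lambda$ has an equivariant extension
$\lambda' \colon \ZZ^I \to \Pic(Y_L)$.
Let $\widehat{Z} \to Y_L$ be a $P$-torsor of type $\lambda'$, and fix an
isomorphism of torsors $\widehat{Z}/S \cong Z_L$.
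Let $\widehat{\Gamma}$ be the group of pairs $(\gamma,\varphi)$, where
$\gamma \in \Gamma$ and $\varphi$ is a $\gamma$-semilinear automorphism
of $\widehat{Z}$ that satisfies
$\varphi(p \cdot z) = \gamma(p) \cdot \varphi(z)$ and induces $\gamma$
on $Z_L$.
Then there is an exact sequence
\[
1 \longrightarrow S(L) \longrightarrow \widehat{\Gamma}
\longrightarrow \Gamma \longrightarrow 1 .
\]
\end{proposition}

\begin{proof}
As $\mathcal{O}(Y_L)^* = L^*$, the automorphism groups of the torsors
$\widehat{Z}$ and $Z_L$ are $P(L)$ and $T(L)$.
This shows that the kernel of $\widehat{\Gamma} \to \Gamma$ is $S(L)$.

Let $\gamma \in \Gamma$. The conjugate of $\widehat{Z}$ under $\gamma$
has type $\gamma \lambda' \gamma^{-1} = \lambda'$, so it is isomorphic to
$\widehat{Z}$.
Hence there is a $\gamma$-semilinear automorphism $\varphi$ of
$\widehat{Z}$ that is compatible with the $P$-action as required and
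induces $\gamma$ on $Y_L$.
On $Z_L$, it differs from $\gamma$ by an element of $T(L)$.
Since $S$ is split, $P(L) \to T(L)$ is surjective.
Correcting $\varphi$ by an element of $P(L)$, we obtain a preimage of
$\gamma$ in $\widehat{\Gamma}$.
\end{proof}

In the setting of the proposition, we form the vector bundle
\begin{equation}\label{eq:bundle}
\bigoplus_{i \in I} \mathcal{L}_i \ := \ \widehat{Z} \times^P \Aff^I_L
\ \longrightarrow \ Y_L .
\end{equation}
Here $\mathcal{L}_i$ is a line bundle, on which $S$ acts by $w_i$.
The group $\widehat{\Gamma}$ acts semilinearly on~\eqref{eq:bundle}, and
$(\gamma,\varphi)$ maps $\mathcal{L}_i$ onto $\mathcal{L}_{\gamma i}$.
The open subset on which all components are nonzero is equivariantly
isomorphic to $\widehat{Z}$.

\section{Proof of Theorems~\ref{thm:toric}, \ref{thm:torsor}
and~\ref{thm:groups}}\label{sec:proofs}

We use Galois descent in the following form: a quasiprojective
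$L$-variety with a semilinear $\Gamma$-action descends to $k$, and so do
equivariant morphisms, vector bundles and torsors under vector bundles.

\begin{proof}[Proof of Theorem~\ref{thm:toric}]
Let $Z \subseteq X$ be the open $T$-torsor.
Choose $L$ such that $T_L$ is split and $Z(L) \ne \emptyset$.
Then $X_L$ is given by a smooth projective $\Gamma$-invariant fan
$\Sigma$, and $\Pic(X_s) = K$.
Apply Proposition~\ref{prop:lift} with $Y = \Spec k$ and $\lambda' = 0$.
The $\mathcal{L}_i$ are then one-dimensional $L$-vector spaces.
The identification $\widehat{Z}/S = Z_L$ extends to an isomorphism
\[
F\Bigl(\bigoplus_{i \in I} \mathcal{L}_i\Bigr) \ \cong \ X_L .
\]
On the left, $\widehat{\Gamma}$ acts through $\Gamma$.
This action is the Galois action of $X_L$, because the two agree on the
dense open subset $Z_L$.

Choose $m_i$ as in Lemma~\ref{lem:mult} and set
$V_i := \mathcal{L}_i^{\oplus m_i}$.
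The group $\widehat{\Gamma}$ acts on $V = \bigoplus V_i$, sending the
$a$-th copy of $\mathcal{L}_i$ to the $a$-th copy of
$\mathcal{L}_{\gamma i}$.
It preserves $\widehat{V}$ and normalizes the $S$-action.
So $\Gamma = \widehat{\Gamma}/S(L)$ acts semilinearly on $F(V)$, and
$F(V)$ descends to a $k$-variety $F$.
By Proposition~\ref{prop:repeat}, this is a Fano variety, and $-K_F$
corresponds to a positive multiple of $w$.
The diagonal torus $P'$ of $V$ is normalized by $\widehat{\Gamma}$ as
well. Hence $P'/S$, its action and its open orbit descend to $k$, and $F$
is toric.

Project each $V_i$ onto its first summand.
The inverse image of the set $\widehat{\bigoplus \mathcal{L}_i}$ is an
open subset of $\widehat{V}$, and it is a vector bundle over that set,
equivariantly for $S$ and $\widehat{\Gamma}$.
Dividing by $S$ and descending to $k$ gives~(1).
The zero section is an embedding $X_\Sigma \to F(V)$ as in the proof of
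Proposition~\ref{prop:repeat}, which gives~(2).
The last assertion follows by applying~(1) to a smooth projective toric
compactification of the torsor.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torsor}]
Let $T$ be the torus.
Since $\Pic(Y_s)$ is finitely generated, we can choose $L$ such that $T_L$
is split and $\Pic(Y_L) = \Pic(Y_s)$.
Choose a fan $\Sigma$ as in Section~\ref{sec:cox} and integers $m_i$ as in
Lemma~\ref{lem:mult}.
By Lemma~\ref{lem:extend}, the type of $Z_L$ extends equivariantly to
$\ZZ^I$. Thus we have the torsor $\widehat{Z}$, the group
$\widehat{\Gamma}$ and the line bundles $\mathcal{L}_i$
of~\eqref{eq:bundle}.

We first construct $F$.
Take a line bundle $\mathcal{A}$ on $Y$, defined over $k$, such that all
$\mathcal{L}_i \otimes \mathcal{A}_L$ are globally generated, and set
\[
W_i \ := \ H^0(Y_L, \mathcal{L}_i \otimes \mathcal{A}_L),
\qquad
h_i \ := \ \dim W_i \ \ge \ 1 .
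\]
The action of $\widehat{\Gamma}$ on~\eqref{eq:bundle} and the Galois
action on $\mathcal{A}_L$ define a semilinear action of
$\widehat{\Gamma}$ on $\bigoplus W_i$.
An element over $\gamma$ maps $W_i$ onto $W_{\gamma i}$, and
$s \in S(L)$ acts on $W_i$ by the scalar $w_i(s)$.
In particular, $h_i$ is constant on $\Gamma$-orbits.
Let $c \ge 1$ be a common multiple of the $h_i$, and put
\[
V_i \ := \ W_i^{\oplus\, c m_i / h_i},
\qquad
V \ := \ \bigoplus_{i \in I} V_i .
\]
As in the preceding proof, $\Gamma$ acts semilinearly on $F(V)$, and we
obtain a $k$-variety~$F$.
Since $\dim V_i = c m_i$, its anticanonical class is $c \sum m_i w_i$,
which is ample. So $F$ is Fano, and $F_s$ is toric.

Now we compare $Y \times F$ with $Z$.
Let $Y' \subseteq Y$ be a dense affine open subset on which $\mathcal{A}$
is trivial, and fix a trivialization over $k$.
Write $Z'$ and $\widehat{Z}'$ for the parts of $Z$ and $\widehat{Z}$ lying
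over $Y'$.
Projecting each $V_i$ onto its first summand $W_i$ and evaluating
sections, we get a surjection of vector bundles
\[
\varepsilon \colon Y'_L \times V \ \longrightarrow \
\bigoplus_{i \in I} \mathcal{L}_i \big|_{Y'_L} .
\]
It is equivariant for $S$ and for $\widehat{\Gamma}$, the latter acting
diagonally on the left.
Set $\Omega := \varepsilon^{-1}(\widehat{Z}')$.
At a point $(y,z) \in \Omega$, all components $z_i$ are nonzero.
Thus $\Omega$ is an open subset of $Y'_L \times \widehat{V}$, and
$\Omega/S$ is a Galois invariant dense open subset of $(Y \times F)_L$.

The map $\Omega \to \widehat{Z}'$ is a torsor under the pullback of the
vector bundle $\ker(\varepsilon)$, equivariantly for $S$ and
$\widehat{\Gamma}$.
Since $\widehat{Z}' \to Z'_L$ is an $S$-torsor, the induced map
$\Omega/S \to Z'_L$ is a torsor under a vector bundle, equivariantly for
$\Gamma$.
By the definition of $\widehat{\Gamma}$, the action on $Z'_L$ is the given
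Galois action.
Hence a dense open subset of $Y \times F$ is a torsor under a vector
bundle over $Z'$.
Such a torsor is an affine space over the generic point of $Z'$.
Therefore $Y \times F$ is birational to $Z \times \Aff^d$ for some $d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:groups}]
Let $Y$ be a $k$-form of a flag variety $G/Q$, where $Q$ is a smooth
parabolic subgroup. Then $Y$ is Fano.
The primitive generators of the extremal rays of its nef cone form a basis
of $\Pic(Y_s)$, and the Galois group permutes them.
So Theorem~\ref{thm:torsor} applies to $Y$.
It suffices to show that each variety in question is stably birational to
a torus torsor over such a $Y$.

We prove~(1). Let $E$ be a right torsor under $G$, and let $B$ be a Borel
subgroup of $G$ defined over $k$, with unipotent radical $U$.
Then $Y := E/B$ is a form of $G/B$, and $Z := E/U$ is a torsor over $Y$
under the torus $B/U$.
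The unipotent group $U$ is $k$-split~\cite{BT}. Thus it is an affine space
as a variety, and its torsors over extension fields of $k$ are trivial.
It follows that $E$ is birational to $Z \times \Aff^{\dim U}$.

We turn to~(2). Let $Z$ be the homogeneous space, and write
$Z_s = G_s/H$.
Since $H$ contains a maximal unipotent subgroup, its normalizer $Q$ is
parabolic and $Q/H$ is a torus, see~\cite[Section~2]{Pa}.
This torus is the group of $G_s$-equivariant automorphisms of $Z_s$.
It therefore descends, together with its action, to a $k$-torus $T$
acting on $Z$.
The torsor $G_s/H \to G_s/Q$ then descends to a $T$-torsor $Z \to Y$ over
a form $Y$ of $G_s/Q$.
\end{proof}

\section{Applications and examples}\label{sec:appl}

The geometric isomorphism type of the model in Theorem~\ref{thm:toric}
depends only on the fan and the multiplicities.
This leads to a statement that is uniform in the field.

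\begin{corollary}\label{cor:single}
For every $n$, there is a split toric Fano scheme $F_n$ over $\ZZ$ such
that every torsor under an $n$-dimensional torus over any field $k$ is
stably birational to a $k$-form of $F_n$.
\end{corollary}

\begin{proof}
By Jordan's theorem, $\mathrm{GL}_n(\ZZ)$ has only finitely many conjugacy
classes of finite subgroups.
For a representative of each class, fix an invariant smooth projective fan
and invariant multiplicities as in Lemma~\ref{lem:mult}.
The fan of the resulting variety $F(V)$ does not depend on the field.
Let $F_n$ be the product of the corresponding finitely many toric schemes.
By the proof of Theorem~\ref{thm:toric}, a given torsor is stably
birational to a form of one factor.
Multiply this form with the split forms of the other factors, which are
$k$-rational.
\end{proof}

A $\Gamma$-lattice $\Phi$ is \emph{flasque} if the Tate cohomology group
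$\widehat{H}^{-1}(\Gamma',\Phi)$ vanishes for every subgroup
$\Gamma' \subseteq \Gamma$.
Two lattices are \emph{similar} if they become isomorphic after adding
permutation lattices.
By a theorem of Voskresenski\u{\i}, the lattice $K$ in~\eqref{eq:seq} is
flasque, see~\cite{CS1,Vo}.

\begin{corollary}\label{cor:flasque}
Let $L/k$ be a finite Galois extension with group $\Gamma$.
Every flasque $\Gamma$-lattice $\Phi$ is similar to $\Pic(F_L)$ for a
toric Fano variety $F$ over $k$ that is split by $L$ and has a rational
point.
\end{corollary}

\begin{proof}
Choose a surjection from a free $\ZZ[\Gamma]$-module of finite rank onto
$\Phi$. Let $M$ be its kernel and $T$ the $k$-torus with character
lattice $M$.
In an exact sequence $0 \to M \to \Lambda \to \Phi' \to 0$ with $\Lambda$
a permutation lattice and $\Phi'$ flasque, the similarity class of $\Phi'$
depends only on $M$, see~\cite[Section~1]{CS1}.
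Thus $\Phi$ is similar to the lattice $K$ of~\eqref{eq:seq}.
Now carry out the proof of Theorem~\ref{thm:toric} for a smooth projective
toric compactification of $T$, with the given field $L$.
\end{proof}

\begin{corollary}\label{cor:noether}
Let $A$ be a finite abelian group whose order is invertible in $k$, and
let $W$ be a faithful representation of $A$ over $k$.
Then $W/A$ is stably birational to a toric Fano variety.
\end{corollary}

\begin{proof}
The group $A$ is of multiplicative type.
So it embeds into the torus $R$ of units of an \'etale $k$-algebra.
This algebra is a faithful representation of $A$ that contains $R$ as an
invariant open subset.
By the no-name lemma, the quotients of any two faithful representations
of $A$ are stably birational.
Hence $W/A$ is stably birational to the torus $R/A$, and
Theorem~\ref{thm:toric} applies.
\end{proof}

This includes Swan's counterexample~\cite{Sw} to Noether's problem, where
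$k = \QQ$ and $A = \ZZ/47\ZZ$.

\begin{example}
Let $L/k$ be Galois with group $\Gamma = (\ZZ/2\ZZ)^2$, and let $T$ be the
norm one torus. Its cocharacter lattice is the augmentation ideal of
$\ZZ[\Gamma]$. We identify it with
\[
N \ = \ \{ (x,y,z) \in \ZZ^3;\ x+y+z \text{ is even} \},
\]
on which $\Gamma$ acts by changing an even number of signs.
The twelve vectors
\[
(0,\pm 1,\pm 1), \qquad (\pm 1,0,\pm 1), \qquad (\pm 1,\pm 1,0)
\]
form three orbits. Give these orbits the multiplicities $4$, $3$ and $2$.
The vectors are the vertices of a cuboctahedron.
In each of its six squares, opposite vertices have the same multiplicity.
Draw the diagonal joining the two vertices of smaller multiplicity.
The cones over the resulting twenty triangles form a complete
$\Gamma$-invariant fan~$\Sigma$.
It is smooth, since the vertices of each triangle have determinant $\pm 2$
and $N$ has index two in $\ZZ^3$.

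We check that $D := \sum m_i D_i$ is ample.
Denote the vertices of a square by $b,b',c,c'$, where $cc'$ is the chosen
diagonal.
The wall relation for the diagonal is $b+b' = c+c'$.
So $D$ has degree $2(m_b-m_c) > 0$ on the corresponding invariant curve.
Every other wall is an edge $bc$ of the cuboctahedron.
If $a$ is the third vertex of the triangular face containing this edge,
the wall relation is $a+c' = b$.
The degree of $D$ is then $m_a+m_c-m_b \ge 1$, because
$\{m_a,m_b,m_c\} = \{2,3,4\}$.
Thus $D$ is ample by the toric Kleiman criterion.

We have $\sum m_i = 36$ and $\rk K = 9$.
Hence, for every $\alpha \in k^*$, the variety
$\mathrm{N}_{L/k}(\xi) = \alpha$ is stably birational to a toric Fano
variety $F_\alpha$ of dimension $27$ and geometric Picard number $9$.
For this torus one has $H^1(\Gamma,K) = \ZZ/2\ZZ$, see~\cite{Vo}.
So the model for $\alpha = 1$ has a rational point and is not stably
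rational over $k$.
\end{example}

\end{document}
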